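\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Character varieties of 4-manifolds]{Character varieties of 4-manifolds below the virtual dimension}
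\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the virtual dimension of the character variety of a closed oriented 4-manifold is not a lower bound for the dimensions of its components. For $\PGL_2(\bC)$, every subvariety of a torus $(\bC^*)^n$ defined over $\bQ$, including a point, occurs as a union of connected components of Zariski dense representations, with any prescribed Euler characteristic and signature of equal parity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Virtual dimension of self-dual obstruction theories}

A scheme with a perfect obstruction theory \cite{BF} has dimension at least its virtual dimension at every point. This is the usual way to show that an object moves by computing an index.

Moduli spaces of sheaves on Calabi-Yau 4-folds, and of local systems on closed oriented 4-manifolds, have instead a self-dual obstruction theory with three terms, which comes from a $(-2)$-shifted symplectic structure \cite{PTVV}. The obstruction space $H^2$ carries a non-degenerate quadratic form, and the moduli space is locally the zero locus of an isotropic map $H^1\to H^2$ \cite{BBJ}. The virtual classes of Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT} use half of these equations, and have complex dimension
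\begin{equation}\label{vd}
h^1-\tfrac12 h^2 .
\end{equation}

The number \eqref{vd} is a lower bound when the obstruction theory factors through a maximal isotropic two-term complex, as in \cite{CQ}. It is not a lower bound for arbitrary isotropic maps, as the parametrization of the conic shows:
\begin{equation}\label{conic}
\bC^2\to\bC^3,\qquad (x,y)\mapsto(x^2,xy,y^2).
\end{equation}
The issue is whether this can happen in a geometric moduli problem. It is not enough to realize the singularity \eqref{conic}, since each unused dimension of $H^2$ lowers \eqref{vd}.

\subsection{Character varieties of 4-manifolds}

Let $M$ be a closed connected oriented smooth 4-manifold and $G$ a connected complex semisimple group. The character variety and its virtual dimension are
\[
X(M,G)=\Hom(\pi_1M,G)/\!\!/G,\qquad \vd(M,G)=-\tfrac12\chi(M)\dim G .
\]

\begin{ques}\label{question}
Does every irreducible component of $X(M,G)$ that contains an irreducible representation have dimension at least $\vd(M,G)$?
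\end{ques}

In lower dimensions the topology of the manifold does give such a bound. For a closed surface $\Sigma$ of genus at least two, these components have dimension $-\chi(\Sigma)\dim G$ \cite{Go}. For 3-manifolds with boundary there is Thurston's bound \cite{CS}, extended to other groups by Falbel and Guilloux \cite{FG}.

In dimension four, Poincar\'e duality with local coefficients, as used by Hausmann and Weinberger \cite{HW}, gives the bound for tangent spaces and hence for generically reduced components. Counting relators gives it for doubles of 2-handlebodies (Proposition \ref{known}). We know of no earlier proof or counterexample beyond these cases, although we have not seen the question formulated in print. The universality theorems of Kapovich-Millson \cite{KM} and Rapinchuk \cite{Ra} realize arbitrary singularities in character varieties of groups, but they give no upper bound for the Euler characteristic of a 4-manifold with such a fundamental group.

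\subsection{Main results}

The answer to Question \ref{question} is negative, for groups of arbitrarily large rank.

\begin{thm}[Theorems \ref{double} and \ref{highrank}]\label{intro1}
There is a closed oriented smooth 4-manifold $M_0$ with $\chi(M_0)=-4$ such that, for every $j\geqslant0$ and $G=\SO_{8j+3}(\bC)$, the variety $X(M_0,G)$ has a component of dimension $\vd(M_0,G)-1$ which contains irreducible representations.
\end{thm}

For $G=\SO_3(\bC)\simeq\PGL_2(\bC)$, no weaker bound in terms of the Euler characteristic and the signature holds either.

\begin{thm}[Theorem \ref{universal}]\label{intro2}
Let $e,s$ be integers with $e\equiv s \pmod 2$, and let $Z\subset(\bC^*)^n$ be a closed subvariety defined over $\bQ$. There is a closed connected oriented smooth 4-manifold $M$ with
\[
\chi(M)=e,\qquad \sign(M)=s,
\]
such that $Z$ is isomorphic to a union of connected components of the reduced variety $X(M,\PGL_2(\bC))$. All representations in these components are Zariski dense.
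\end{thm}

The parity condition holds for every closed oriented 4-manifold. When $Z$ is a point, we get locally rigid Zariski dense representations of arbitrarily large virtual dimension. Near them the obstruction theory does not factor through any maximal isotropic two-term complex (Corollary \ref{noiso}).

The proof has three steps. We first find a flat 4-orbifold with isolated singular points, and a representation whose entire obstruction map is \eqref{conic}. We then remove the singular points and double. The boundary components have finite fundamental groups, so the gluing creates no new obstructions, and the two deficits of $\frac12$ add up to $1$. Finally, deficits add under connected sum, while surgery on a suitable loop lowers the actual and the virtual dimension by the same amount. This yields a manifold with $\chi=-2$ and an isolated representation, which we use to lower the Euler characteristic of other manifolds.

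Crystallographic groups are a classical source of singular and non-reduced representation schemes \cite{LM,GM}, and our encoding of polynomial equations by relators is in the spirit of \cite{KM,Ra}. The new point is the control of $\chi$. We do not decide Question \ref{question} for $\mathrm{SL}_2(\bC)$, nor its analogue for sheaves on smooth projective Calabi-Yau 4-folds.

\section{Preliminaries}

\subsection{Notation and conventions}

Varieties are reduced and may be reducible. Manifolds are smooth, connected and oriented. The Lie algebra of $G$ is $\fg$.

\subsubsection{Representation varieties}
For a finitely presented group $H$, we write $\Hom(H,G)$ for the representation scheme, $R(H)$ for the underlying variety, and $X(H)=R(H)/\!\!/G$. For a manifold we put $R(M)=R(\pi_1M)$.

A representation is \emph{irreducible} if its image lies in no proper parabolic subgroup. Irreducible representations are the stable points for the conjugation action (see \cite{Si}). So an invariant open set of irreducible representations, of pure dimension $d$, has open image in $X(H)$ of pure dimension $d-\dim G$.

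If $H$ is finite then $H^1(H,\fg)=0$, and every orbit in $R(H)$ is open \cite{We}, hence also closed. It follows that, for any $H$, a representation with finite image has closed orbit.

\subsubsection{Two finite groups}\label{finite}
From Section \ref{cryst} on, except in \S\ref{sechigh}, we take $G=\SO_3(\bC)$. We identify $\fg$ with $\bC^3$, with the cross product as bracket.

Let $V=\bR^2$ and let $D\subset\mathrm{O}(V)$ be the group of the eight signed permutation matrices. We embed $D$ in $G$ by $\gamma\mapsto\diag(\gamma,\det\gamma)$, so that
\begin{equation}\label{adjoint}
\fg=V_\bC\oplus\det
\end{equation}
as a $D$-module, with $V_\bC$ irreducible. Finite subgroups of a Borel subgroup of $G$ are cyclic. Hence a representation is irreducible as soon as its image contains a conjugate of $D$.

Let $S\subset G$ be the rotation group of the cube $[-1,1]^3$. It acts irreducibly on $\fg$ and has trivial centralizer in $G$. The subgroup $D\subset S$ has index three and is not normal, so its three conjugates generate $S$.

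\subsubsection{Operations on 4-manifolds}\label{operations}
We use the following standard facts (see \cite{GS}). Every finitely presented group is the fundamental group of a closed 4-manifold. Connected sum takes the free product of fundamental groups, adds signatures, and satisfies
\[
\chi(M\#M')=\chi(M)+\chi(M')-2 .
\]
Surgery on an embedded loop representing $\gamma\in\pi_1M$ replaces $\pi_1M$ by $\pi_1M/\langle\!\langle\gamma\rangle\!\rangle$, raises $\chi$ by $2$, and preserves the signature.

\subsection{Cases where the bound holds}

\begin{prop}\label{known}
Let $M$ be a closed 4-manifold. Let $C$ be an irreducible component of $\Hom(\pi_1M,G)$ containing an irreducible representation. Then $\dim C-\dim G\geqslant\vd(M,G)$ in each of the following cases:
\begin{enumerate}
\item the scheme $\Hom(\pi_1M,G)$ is reduced at the generic point of $C$;
\item $M$ is the double of a handlebody with handles of index at most two.
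\end{enumerate}
\end{prop}

\begin{proof}
Let $h^i=\dim H^i(M,\fg)$ at a general point of $C$. Then $h^0=0$, and duality gives $h^4=0$ and $h^3=h^1$. Therefore $\vd(M,G)=h^1-\frac12h^2$. In case (1) the general point is smooth, and $\dim C-\dim G=h^1$.

In case (2) we may assume that there is one 0-handle. With $a$ handles of index one and $b$ of index two, $\pi_1M$ has $a$ generators and $b$ relators, and $\chi(M)=2(1-a+b)$. The claim follows from $\dim C\geqslant(a-b)\dim G$.
\end{proof}

\section{A rigid representation of a crystallographic group}\label{cryst}

In this section we construct a crystallographic group with isolated fixed points (Lemma \ref{fixed}) and compute the deformations of its holonomy representation (Proposition \ref{deform}).

\subsection{The group}

Consider the following lattices and vectors in $V$:
\[
\Lambda_1=\bZ^2,\quad c_1=(\tfrac12,\tfrac12),\qquad
\Lambda_2=\{(a,b)\in\bZ^2 : a+b\text{ even}\},\quad c_2=(1,0).
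\]
Put $\Lambda=\Lambda_1\oplus\Lambda_2$ and $c=(c_1,c_2)$ in $\bR^4=V\oplus V$. The diagonal action of $D$ preserves $\Lambda$ and the orientation of $\bR^4$. We have $2c\in\Lambda$, and $\gamma c-c\in\Lambda$ for all $\gamma\in D$.

Let $\epsilon(\gamma)$ be $0$ for rotations and $1$ for reflections. Then the affine maps
\[
v\mapsto \gamma v+\epsilon(\gamma)c+\lambda\qquad(\gamma\in D,\ \lambda\in\Lambda)
\]
form a subgroup $\Gamma\subset\bQ^4\rtimes D$, with $\Gamma\cap\bQ^4=\Lambda$ and $\Gamma/\Lambda=D$. In this way $D$ acts on the torus $T=\bR^4/\Lambda$.

\begin{lem}\label{fixed}
The action of $D$ on $T$ is free outside 16 points. These points form five orbits, whose stabilizers are cyclic of orders $4,4,2,2,2$.
\end{lem}

\begin{proof}
We first show that reflections have no fixed point. A reflection $\pm\diag(1,-1)$ preserves one coordinate function on the first copy of $V$. This function is integral on $\Lambda_1$ and equals $\frac12$ at $c_1$, so it is shifted by $\frac12$ modulo $\bZ$. The reflection $(a,b)\mapsto\pm(b,a)$ preserves the function $a\pm b$ on the second copy of $V$. This function is even on $\Lambda_2$ and equals $1$ at $c_2$, so it is shifted by $1$ modulo $2\bZ$.

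Thus all stabilizers consist of rotations. A rotation $\gamma\neq1$ has $\det(1-\gamma\,|\,\bR^4)$ fixed points. This number is $16$ for $\gamma=-1$ and $4$ for $\gamma$ of order four. The four points with stabilizer of order four form two orbits, and the other twelve points form three orbits.
\end{proof}

Remove small open balls of equal radius around the 16 points, and let $W$ be the quotient by $D$. It is a compact oriented 4-manifold, covered by the complement of a discrete family of balls in $\bR^4$. Hence
\begin{equation}\label{W}
\pi_1W=\Gamma,\qquad \chi(W)=-16/8=-2 .
\end{equation}
Its boundary consists of five lens spaces $S^3/C_i$. The subgroups $C_i\subset\Gamma$ are cyclic of orders $4,4,2,2,2$, and they inject into the rotation subgroup of $D$.

\begin{rmk}
For the complex structure $V\oplus V=V_\bC$, the surface $T/D$ has singularities $3A_1+2A_3$. This is the extremal configuration for rational homology projective planes in the work of Hwang and Keum \cite{HK}. We do not use this.
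\end{rmk}

\subsection{Deformations}

Let $\rho\colon\Gamma\to D\subset G$ be the quotient map, and let $\cO\subset R(\Gamma)$ be its orbit.

\begin{prop}\label{deform}
The completed local ring of $\Hom(\Gamma,G)$ at $\rho$ is
\[
\bC[[u_1,u_2,u_3,x,y]]/(x^2,xy,y^2).
\]
The orbit $\cO$ has dimension three, and it is open and closed in $R(\Gamma)$.
\end{prop}

\begin{proof}
Let $(A,\fm)$ be a finite dimensional local $\bC$-algebra, and let $\tau\colon\Gamma\to G(A)$ lift $\rho$. The kernel of $G(A)\to G(\bC)$ is $\exp(\fg\otimes\fm)$, and it contains $\tau(\Lambda)$. Commuting elements of this kernel have commuting logarithms. So $\log\tau|_\Lambda$ is additive, and it extends to a linear map
\[
\xi\colon V_\bC\oplus V_\bC\to\fg\otimes\fm
\]
whose values commute with each other. If $g\in\Gamma$ has image $\gamma\in D$, then $\Ad\tau(g)\circ\xi=\xi\circ\gamma$. It follows that the formula
\[
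\tilde\tau(vg)=\exp(\xi(v))\,\tau(g)\qquad(v\in\bQ^4,\ g\in\Gamma)
\]
defines a homomorphism $\bQ^4\rtimes D\to G(A)$. It is the unique extension of $\tau$ which lifts the projection $\bQ^4\rtimes D\to D\subset G$.

By \eqref{adjoint} we have $H^0(D,\fg)=0$, and $H^1(D,\fg)=0$ as $D$ is finite. By induction on the length of $A$, a unique element of $\exp(\fg\otimes\fm)$ conjugates $\tilde\tau|_D$ to the inclusion $D\subset G(\bC)\subset G(A)$. After this conjugation $\xi$ is $D$-equivariant. Conversely, every $D$-equivariant $\xi$ with commuting values defines a lift of $\rho$.

By \eqref{adjoint} and Schur's lemma, the equivariant maps are
\[
\xi(v,v')=xv+yv'\in V_\bC\otimes\fm,\qquad x,y\in\fm .
\]
If $e_3$ is the third basis vector of $\fg$, then $[\xi(v,v'),\xi(w,w')]$ equals
\[
\Bigl(x^2\det(v,w)+xy\bigl(\det(v,w')+\det(v',w)\bigr)+y^2\det(v',w')\Bigr)e_3 .
\]
This vanishes for all $v,v',w,w'$ if and only if $x^2=xy=y^2=0$. So, functorially in $A$, a lift of $\rho$ is the same as an element of $\fg\otimes\fm$ together with a solution of these equations. This gives the local ring.

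In particular $R(\Gamma)$ is smooth of dimension three at $\rho$. The centralizer of $\rho$ is finite, since $H^0(D,\fg)=0$. Hence $\cO$ has dimension three and is open. It is closed because $\rho$ has finite image.
\end{proof}

\begin{rmk}
We have $H^k(\Gamma,\fg)=\Hom_D(\bigwedge^k(V_\bC\oplus V_\bC),\fg)$, of dimensions $0,2,3,2,0$ for $k=0,\dots,4$. So the three equations above use the whole obstruction space, and the number \eqref{vd} equals $\frac12$.
\end{rmk}

\section{Components of small dimension}

\subsection{The double}

Let $M_0=W\cup_{\partial W}\overline W$. It has signature zero, and $\chi(M_0)=-4$ by \eqref{W}. Thus $\vd(M_0,G)=2\dim G$.

Let $g\mapsto g'$ be an isomorphism from $\Gamma$ to a second copy $\Gamma'$, and put
\[
\Pi=\bigl\langle\,\Gamma,\ \Gamma',\ t_1,\dots,t_5\ \big|\ t_i\,g'\,t_i^{-1}=g\ \text{ for }g\in C_i,\ 1\leqslant i\leqslant5\,\bigr\rangle .
\]
By van Kampen's theorem, $\pi_1M_0$ is obtained from this presentation by setting $t_1=1$. Using $t_1\Gamma't_1^{-1}$ and $t_it_1^{-1}$ ($i\geqslant2$) as new generators, we see that $\Pi=\pi_1M_0*\langle t_1\rangle$. Hence
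\begin{equation}\label{product}
R(\Pi)=R(M_0)\times G .
\end{equation}

Let $U\subset R(M_0)$ be the set of representations whose restrictions to $W$ and to $\overline W$ are both conjugate to $\rho$. It contains the pullback $\rho_0$ of $\rho$ under the folding map $M_0\to W$. The image of $\rho_0$ is $D$.

\begin{thm}\label{double}
The set $U$ is open and closed in $R(M_0)$, and it is smooth of pure dimension $8$. It consists of irreducible representations. Its image in $X(M_0,G)$ is a union of components of dimension $5$, whereas $\vd(M_0,G)=6$.
\end{thm}

\begin{proof}
The set $U$ is open and closed by Proposition \ref{deform}. Under \eqref{product}, $U\times G$ is the preimage of $\cO\times\cO$ under the restriction map $R(\Pi)\to R(\Gamma)\times R(\Gamma')$. The group $G\times G$ acts on this preimage by
\[
(a,b)\cdot\bigl(\tau,\tau',(t_i)\bigr)=\bigl(a\tau a^{-1},\,b\tau'b^{-1},\,(at_ib^{-1})\bigr),
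\]
and it acts transitively on $\cO\times\cO$. So $U\times G$ is a homogeneous fiber bundle over $\cO\times\cO$. Its fiber over $(\rho,\rho)$ is the product of the centralizers of the five groups $\rho(C_i)$. These groups are nontrivial and cyclic, so each centralizer is an algebraic group of dimension one.

Therefore $U\times G$ is smooth of pure dimension $6+5$, and $U$ is smooth of pure dimension $8$. The image of each point of $U$ contains a conjugate of $D$, so it is irreducible by \S\ref{finite}. The last assertion follows.
\end{proof}

\subsection{Cutting by surgery}

\begin{lem}\label{cut}
Let $H$ be a finitely presented group and $\sigma\colon H\to S$ a surjective homomorphism. Assume that $R(H)$ is smooth of dimension $d\geqslant6$ at $\sigma$. Then there is $\gamma\in\ker\sigma$ such that $R(H/\langle\!\langle\gamma\rangle\!\rangle)$ is smooth of dimension $d-3$ at $\sigma$.
\end{lem}

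\begin{proof}
The tangent space of $R(H)$ at $\sigma$ is a subspace of the space of cocycles $Z^1(H,\fg)$. It contains the three dimensional space of coboundaries. Let $L$ be the quotient, so that $\dim L=d-3\geqslant3$.

Coboundaries vanish on $\ker\sigma$, so each $\gamma\in\ker\sigma$ defines a linear map
\[
\ev_\gamma\colon L\to\fg,\qquad z\mapsto z(\gamma).
\]
The cocycle identity gives
\[
\ev_{\gamma\gamma'}=\ev_\gamma+\ev_{\gamma'},\qquad
\ev_{h\gamma h^{-1}}=\Ad\sigma(h)\circ\ev_\gamma\quad(h\in H).
\]
Thus the maps $\ev_\gamma$ form an additive subgroup of $\Hom(L,\fg)$, and its linear span is an $S$-submodule. As $\fg$ is irreducible, this span is $\Hom(L/L_0,\fg)$ for some subspace $L_0\subset L$. A cocycle whose class lies in $L_0$ vanishes on $\ker\sigma$. It therefore descends to the finite group $S$, and so it is a coboundary. Hence $L_0=0$.

An additive subgroup which spans a complex vector space is Zariski dense in it. Since $\dim L\geqslant3$, we can therefore choose $\gamma$ with $\ev_\gamma$ surjective. The morphism $R(H)\to G$, $\tau\mapsto\tau(\gamma)$, is then smooth at $\sigma$. Its fiber over $1$ is smooth of dimension $d-3$ at $\sigma$, and the underlying variety of this fiber is $R(H/\langle\!\langle\gamma\rangle\!\rangle)$.
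\end{proof}

\begin{thm}\label{rigid}
There are a closed 4-manifold $N$, with $\chi(N)=-2$ and $\sign(N)=0$, and a surjection $\rho_N\colon\pi_1N\to S$ whose orbit is open and closed in $R(N)$. In particular $[\rho_N]$ is an isolated point of $X(N,G)$, whereas $\vd(N,G)=3$.
\end{thm}

\begin{proof}
The manifold $M_1=M_0\#M_0\#M_0$ has $\chi(M_1)=-16$ and signature zero, and $R(M_1)=R(M_0)^3$. On the three free factors of $\pi_1M_1$ take conjugates of $\rho_0$ whose images are the three conjugates of $D$ in $S$. This defines a surjection $\sigma\colon\pi_1M_1\to S$. By Theorem \ref{double}, $R(M_1)$ is smooth of dimension $24$ at $\sigma$.

Apply Lemma \ref{cut} seven times, with $d=24,21,\dots,6$, and each time do surgery on a loop representing $\gamma$. The resulting manifold $N$ has $\chi(N)=-16+14=-2$ and signature zero. The map $\sigma$ descends to a surjection $\rho_N$, at which $R(N)$ is smooth of dimension three. The orbit of $\rho_N$ also has dimension three, so it is open. It is closed because $S$ is finite.
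\end{proof}

\subsection{Groups of higher rank}\label{sechigh}

In this subsection $G=\SO_m(\bC)$ with $m=8j+3$.

\begin{thm}\label{highrank}
The variety $X(M_0,G)$ has a non-empty open subset of irreducible representations which has pure dimension $2\dim G-1=\vd(M_0,G)-1$.
\end{thm}

\begin{proof}
We work in the classical topology. For a character $\psi\colon\Lambda\to\bC^*$, let $I(\psi)$ be the eight dimensional representation of $\Gamma$ induced from $\psi$. It is orthogonal, because it is induced from a representation $\Lambda\rtimes\{\pm1\}\to\mathrm{O}_2(\bC)$. Its determinant takes values in $\{\pm1\}$, so it does not depend on $\psi$. For $\psi=1$ it is the determinant of the regular representation of $D$, which is trivial.

Consider tuples $\psi=(\psi_1,\dots,\psi_j)$ such that the $8j$ characters $\psi_k\circ\gamma$, with $\gamma\in D$, are distinct. Put
\[
\rho_\psi=\rho\oplus I(\psi_1)\oplus\dots\oplus I(\psi_j)\colon\Gamma\to G .
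\]
This is a sum of pairwise non-isomorphic irreducible orthogonal representations. It preserves no nonzero isotropic subspace, so it is irreducible as a representation in $G$, and its centralizer is finite. Its conjugacy class determines $\psi$ up to finitely many choices. Hence the set $\cO_j$ of all conjugates of all the $\rho_\psi$ has dimension $\dim G+4j$.

We claim that $\cO_j$ is open in $R(\Gamma)$. Let $\tau$ be close to $\rho_\psi$. The generalized eigenspaces of $\tau(\Lambda)$ split $\bC^m$ into $8j$ lines and a three dimensional subspace, on which all eigenvalues are close to $1$. The group $\Gamma/\Lambda$ permutes the lines freely, so they span a representation $\bigoplus_kI(\psi'_k)$ with $\psi'$ close to $\psi$. The three dimensional subspace is invariant and non-degenerate, and $\Gamma$ acts on it by an orthogonal representation close to $\rho$. By Proposition \ref{deform} this representation is isomorphic to $\rho$. So $\tau$ and $\rho_{\psi'}$ are isomorphic as linear representations. By Schur's lemma they are conjugate in $\mathrm{O}_m(\bC)=G\times\{\pm1\}$, hence in $G$. This proves the claim.

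The restriction of $I(\psi_k)$ to $C_i$ is a multiple of the regular representation. If $|C_i|=2$, the eigenvalues $1,-1$ of a generator under $\rho_\psi$ have multiplicities $4j+1,4j+2$. If $|C_i|=4$, the eigenvalues $1,-1,\sqrt{-1},-\sqrt{-1}$ have multiplicities $2j+1,2j,2j+1,2j+1$. So the conjugacy class of $\rho_\psi|_{C_i}$ is independent of $\psi$, and the centralizers have dimensions
\[
\tbinom{4j+1}{2}+\tbinom{4j+2}{2}=(4j+1)^2,\qquad
\tbinom{2j+1}{2}+\tbinom{2j}{2}+(2j+1)^2=8j^2+4j+1,
\]
respectively. Since $2\dim G=64j^2+40j+6$, the sum over the five groups $C_i$ is
\[
3(4j+1)^2+2(8j^2+4j+1)=2\dim G-8j-1 .
\]

The preimage of $\cO_j\times\cO_j$ in $R(\Pi)$ is open. It is a fiber bundle over $\cO_j\times\cO_j$ whose fiber is the product of the five centralizers. Its dimension is therefore
\[
2(\dim G+4j)+2\dim G-8j-1=4\dim G-1 .
\]
By \eqref{product} it has the form $U_j\times G$, where $U_j\subset R(M_0)$ is an invariant open set of irreducible representations of pure dimension $3\dim G-1$. The image of $U_j$ in $X(M_0,G)$ is the required subset.
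\end{proof}

\section{Applications}

We return to $G=\SO_3(\bC)\simeq\PGL_2(\bC)$.

\subsection{Universality with prescribed Euler characteristic}

For a finitely presented group $H$ with a homomorphism $\iota\colon S\to H$, let
\[
F(H)=\{\tau\in R(H) : \tau\circ\iota\text{ is the inclusion }S\subset G\}.
\]
The orbit of the inclusion is open and closed in $R(S)$, and it is isomorphic to $G$. Its preimage in $R(H)$ is thus $G\times F(H)$. So $F(H)$ is identified with an open and closed subvariety of $X(H)$.

Fix a closed subvariety $Z\subset(\bC^*)^n$ defined over $\bQ$. We say that $H$ \emph{carries} $Z$ if, for some $\iota$, the variety $F(H)$ has an open and closed subvariety which is isomorphic to $Z$ and consists of Zariski dense representations.

\begin{lem}\label{encode}
Some finitely presented group carries $Z$.
\end{lem}

\begin{proof}
View $G$ as the group of M\"obius transformations, and $S$ as the stabilizer of the set $\{0,\infty,\pm1,\pm\sqrt{-1}\}$. Then $S$ contains
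\[
r\colon z\mapsto\sqrt{-1}\,z,\qquad w\colon z\mapsto-1/z .
\]
The centralizer of $r$ is the torus $\bC^*$ of maps $z\mapsto az$.

Let $Z$ be the common zero set of finitely many Laurent polynomials $f_l=\sum_\alpha a_{l,\alpha}z^\alpha$ with integer coefficients. Let $H$ be the quotient of the free product of $S$ with the free group on $u,h,d_1,\dots,d_n$ by the relations
\begin{gather}
[h,r]=1,\qquad huh^{-1}=u^2,\qquad (wu)^3=1,\label{frame}\\
[d_k,r]=1\ \text{ for all }k,\qquad
\prod_\alpha\bigl(d^\alpha u\,(d^\alpha)^{-1}\bigr)^{a_{l,\alpha}}=1\ \text{ for all }l.\label{equations}
\end{gather}
Here $d^\alpha=d_1^{\alpha_1}\cdots d_n^{\alpha_n}$, and the products are taken in any fixed order.

The maps $u_0(z)=z+1$ and $h_0(z)=2z$ satisfy \eqref{frame}. We claim that this solution is isolated in $G\times G$. Let $(u,h)$ be a nearby solution. As $u$ is conjugate to $u^2$, the ratio $\lambda$ of its eigenvalues satisfies $\lambda^2=\lambda^{\pm1}$. Since $\lambda$ is close to $1$, we get $\lambda=1$, and $u$ is parabolic. Its unique fixed point is also that of $u^2$, so it is fixed by $h\in\bC^*\setminus\{1\}$. Being close to $\infty$, it equals $\infty$. Thus $u(z)=z+b$ with $b$ close to $1$, and $h=h_0$. The element $wu$ is represented by a matrix with determinant $1$ and trace $b$, so it has order three only for $b=\pm1$. This proves the claim.

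Consequently the locus in $F(H)$ where $(u,h)=(u_0,h_0)$ is open and closed. On this locus, \eqref{equations} says that $d=(d_1,\dots,d_n)$ lies in $(\bC^*)^n$ and that each translation $z\mapsto z+f_l(d)$ is trivial. So the locus is isomorphic to $Z$.

The image of each of these representations is infinite and contains $S$. The Lie algebra of its Zariski closure is a nonzero $S$-submodule of $\fg$, hence all of $\fg$.
\end{proof}

\begin{lem}\label{lower}
Let $M$ be a closed 4-manifold such that $\pi_1M$ carries $Z$. Then there is a closed 4-manifold $M'$ such that $\pi_1M'$ carries $Z$, with
\[
\chi(M')=\chi(M)-2,\qquad \sign(M')=\sign(M).
\]
\end{lem}

\begin{proof}
Take $N$ and $\rho_N$ from Theorem \ref{rigid}. The identity of $S$ and $\rho_N$ define a surjection $\sigma\colon S*\pi_1N\to S$, at which $R(S*\pi_1N)$ is smooth of dimension six. By Lemma \ref{cut} there is $\gamma\in\ker\sigma$ such that, for
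\[
H_0=(S*\pi_1N)/\langle\!\langle\gamma\rangle\!\rangle,
\]
the variety $R(H_0)$ has dimension three at $\sigma$. This means that $\sigma$ is an isolated point of $F(H_0)$.

Using $\iota\colon S\to\pi_1M$, regard $\gamma$ as an element of $\pi_1M*\pi_1N=\pi_1(M\#N)$. Let $M'$ be obtained from $M\#N$ by surgery on $\gamma$. By \S\ref{operations} the signature is unchanged, and
\[
\chi(M')=\bigl(\chi(M)+\chi(N)-2\bigr)+2=\chi(M)-2 .
\]
The relator $\gamma$ involves only $\iota(S)$ and $\pi_1N$. Therefore
\[
F(\pi_1M')=F(\pi_1M)\times F(H_0).
\]
The subvariety $Z\times\{\sigma\}$ is open and closed, and it consists of Zariski dense representations.
\end{proof}

\begin{thm}\label{universal}
For all integers $e\equiv s\pmod2$, there is a closed 4-manifold $M$ with $\chi(M)=e$ and $\sign(M)=s$ such that $\pi_1M$ carries $Z$. In particular, $Z$ is isomorphic to an open and closed subvariety of $X(M,\PGL_2(\bC))$ consisting of Zariski dense representations.
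\end{thm}

\begin{proof}
Start with any closed 4-manifold whose fundamental group is given by Lemma \ref{encode}. Connected sum with $\bC\bP^2$ or $\overline{\bC\bP}{}^2$ preserves the fundamental group, raises $\chi$ by one, and changes the signature by $+1$ or $-1$. So we can arrange that $\sign=s$ and $\chi\geqslant e$. By Poincar\'e duality $\chi\equiv s\equiv e\pmod 2$. Now apply Lemma \ref{lower} $(\chi-e)/2$ times.
\end{proof}

\subsection{Maximal isotropic complexes}

Let $\mathfrak X$ be the quotient by $G$ of the open subscheme of $\Hom(\pi_1M,G)$ formed by irreducible representations with trivial centralizer. It is the classical truncation of an open part of the derived stack of $G$-local systems on $M$. So it has an obstruction theory $\phi\colon E\to\bL_{\mathfrak X}$ with $E^\vee[2]\simeq E$ \cite{PTVV}. The fibers of $E$ are the complexes $(\mathbf{R}\Gamma(M,\fg)[1])^\vee$, and its rank is $2\vd(M,G)$.

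Following \cite[\S\S2.1, 4.2]{CQ}, a maximal isotropic complex of $E$ is a perfect complex $K$ with a map $E\to K$ which, together with its shifted dual, forms a distinguished triangle $K^\vee[2]\to E\to K$.

\begin{cor}\label{noiso}
Let $M$ be as in Theorem \ref{universal}, with $\dim Z<-3e/2$. There is no neighborhood of a point of $Z$ in $\mathfrak X$ on which $\phi$ factors through a maximal isotropic complex of tor-amplitude in $[-1,0]$.
\end{cor}

\begin{proof}
Such a complex $K$ has rank $\vd(M,G)=-3e/2$. We argue as in \cite[\S4.2]{CQ}. The triangle shows that $E\to K$ is an isomorphism on $h^0$. Hence $K\to\bL_{\mathfrak X}$ is an isomorphism on $h^0$ and a surjection on $h^{-1}$, so it is a perfect obstruction theory. The local dimension of $\mathfrak X$ is then at least $-3e/2$. This is impossible, as $Z$ is open in $\mathfrak X$.
\end{proof}

\begin{rmk}
By Proposition \ref{known}, each component of less than virtual dimension constructed above is generically non-reduced as a scheme. So the passage to the reduced variety in Theorem \ref{intro2} cannot be avoided.
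\end{rmk}

\end{document}
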